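\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\vlin}{v^{\rm lin}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{The optimal rate of asymptotic stability for time-periodic solutions of the Navier--Stokes--Maxwell equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Small time-periodic solutions of the 3D Navier--Stokes--Maxwell system are known to attract small perturbations at the rate $t^{-(1-\eps)/2}$. We determine the loss $\eps$. It is at most proportional to the size of the forces, and this order is attained. If the mean force is integrable, the optimal exponent depends only on the net force $\beta$ and equals $\frac{7|\beta|^2}{3840\pi^2}+O(|\beta|^3)$. For localized forces the decay estimate holds with exactly this exponent, so the loss disappears if and only if $\beta=0$.
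\end{abstract}

\section*{Introduction.}
A moving conducting fluid carries a current, on which the magnetic field acts through the Lorentz force. With all physical constants equal to one, the velocity $u$ and the electromagnetic field $(E,B)$ satisfy, on $\R^3$,
\begin{equation}\label{NSM}
\left\{\begin{aligned}
\partial_tu+\dv(u\otimes u)-\Delta u+\nabla p&=J\wedge B+F,\\
\partial_tE-\nabla\wedge B+J&=G,\\
\partial_tB+\nabla\wedge E&=H,\\
\dv u=\dv B=0,\qquad J&=E+u\wedge B .
\end{aligned}\right.
\end{equation}
The forces $F,G,H$ are $T$-periodic in time, and $\dv H=0$.

Without forces, small global solutions of critical regularity were constructed in \cite{IK,GIM}; see \cite{AG} for large velocities of finite energy. Optimal rates of decay to zero were obtained recently in \cite{HIS,SH}. The forced problem was studied by Ibrahim, Lemari\'e-Rieusset and Masmoudi \cite{ILM}. They constructed small periodic solutions and proved that small perturbations decay like $t^{-(1-\eps)/2}$, where $\eps\in(0,1)$ is fixed in advance. The unforced linear system decays with $\eps=0$, and the question is whether the loss can be removed.

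The difficulty is that the mean velocity decays in general only like $1/|x|$. For the Navier--Stokes equations, the far field of small steady or periodic flows is a Landau solution \cite{KS,KMT}. The stability of flows with this critical decay is studied in \cite{BM,HS,COT}, and that of Landau solutions in \cite{KP,LZZ,DWZ}. These works give the rates of the heat equation in norms below the scaling of $L^\infty$. We do not know of a determination of the rate in $L^\infty$, even without an electromagnetic field.

We show that the loss is real and we compute it. At time $t$, the perturbation looks like a uniform stream of size $t^{-1/2}$ in the region $|x|\ll\sqrt t$. A Landau jet amplifies a stream orthogonal to its axis by a fixed factor at each dyadic scale between $\sqrt t$ and $1$, and these factors multiply to a power of $t$. The first term of this expansion is known formally in the theory of flows at small Reynolds number. For a stream along the axis it is the term $\frac9{40}R^2\log R$ of Proudman and Pearson \cite{PP}, and we believe that the full matrix \eqref{matrix} below is the one in Cox's expansion \cite{Cox}. These formal results are not used in the proofs.

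Section 1 contains the notation and the statements. In Section 2 we compare the periodic solution with a Landau solution at large scales. Section 3 proves the upper and lower bounds. The Appendix studies the Navier--Stokes operator linearized at a homogeneous field.

\section{Notation}
Let $\chi\in C_c^\infty(\R^3)$ be radial, nonnegative and equal to $1$ near $0$. Set $S_k=\chi(2^{-k}D)$ and $\Delta_k=S_{k+1}-S_k$. We write $\|\cdot\|$ for the norm of $L^2(\R^3)$, $\PP$ for the Leray projector, $\bar h$ for the mean of $h$ over a period, and $y\odot z=y\otimes z+z\otimes y$. Put
$$\alpha_k=\min(1,2^k),\qquad s_k=\max(1,2^{k/2}),\qquad I_n=[n,n+1],\qquad \|h\|_n=\|h\|_{L^2(I_n;L^\infty)} .$$
The norm of $\ell^{p,q}$ is the $\ell^p$ norm over $k\le0$ plus the $\ell^q$ norm over $k>0$. The norms of $\dot B^s_{2,(p,q)}$ and $\dot H^{1,\frac12}$ are those of $2^{ks}\|\Delta_kh\|$ in $\ell^{p,q}$ and of $s_k\alpha_k\|\Delta_kh\|$ in $\ell^2$. In the spaces $\tilde L^r$, the time norm is taken on each block first. For a sequence $(a_k)$ we set $\tilde a_k=\sum_j2^{-|j-k|/2}a_j$.

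Bony's decomposition \cite{BCD} will be used in the form
\begin{equation}\label{bony}
\|\Delta_k(yz)\|\lesssim\|S_ky\|_\infty\|\Delta_kz\|+\|S_kz\|_\infty\|\Delta_ky\|+2^{\frac{3k}2}\sum_{j\ge k}\|\Delta_jy\|\|\Delta_jz\|,
\end{equation}
together with $\|S_ky\|_\infty\lesssim\sum_{j\le k}2^{3j/2}\|\Delta_jy\|$. Bounded shifts of the indices are harmless and are not displayed.

The next spaces are those of \cite{ILM}, with the power weight replaced by a slowly varying one, in the spirit of Tao's frequency envelopes \cite{Tao}.

\begin{definition}
A \emph{weight} is a sequence $w$ with $w_k=1$ for $k\ge0$ and $1\le w_{k-1}/w_k\le2^{1/8}$. The largest one is $w_k^*=\alpha_k^{-1/8}$. For $n\ge0$ define $k_n\le0$ by $4^{-k_n}\le1+n<4^{1-k_n}$, and set $\varrho_n=(1+n)^{1/2}/w_{k_n}$. Let
$$|h|_k=\sup_t\|\Delta_kh\|,\quad [h]_k=\sup_n\varrho_n\|\Delta_kh\|_{L^2(I_n;L^2)},\quad [h]^\infty_k=\sup_n\varrho_n\|\Delta_kh\|_{L^\infty(I_n;L^2)} .$$
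For $\Gamma=(v,e,b)$ put $\mathsf v_k=2^{k/2}|v|_k+w_k2^{3k/2}[v]_k+w_k\alpha_k2^{k/2}[v]_k^\infty$. The space $\mathcal X_w$ has the norm
$$\|\Gamma\|_w=\|\mathsf v_k\|_{\ell^{\infty,2}}+\sup_{k,n}w_k\varrho_n\|S_kv\|_n+\big\|s_k\big([e]_k^\infty+|b|_k+w_k\alpha_k[b]_k^\infty\big)\big\|_{\ell^2}.$$
We also use $\|\Gamma\|_0=\|2^{k/2}|v|_k\|_{\ell^{\infty,2}}+\|s_k|b|_k\|_{\ell^2}$ and $\|f\|_{\mathcal Y}=\|w_k2^{-k/2}[f]_k\|_{\ell^{\infty,1}}$.
\end{definition}

Throughout, $\tau_k=4^k(1+n)$. The definition gives $\varrho_m\lesssim\varrho_n\lesssim(\frac{1+n}{1+m})^{1/2}\varrho_m$ for $m\le n$, and
\begin{equation}\label{wr}
\min(\tau_k^{1/2},\tau_k^{7/16})\lesssim2^kw_k\varrho_n\lesssim\max(\tau_k^{1/2},\tau_k^{7/16})\qquad(k\le0).
\end{equation}
Implicit constants depend only on $T$, and in particular not on the weight.

\subsection{Results}
The size of the forces is measured as in \cite{ILM}:
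$$\eta=\|F\|_{\tilde L^2(0,T;\dot B^{-1/2}_{2,(\infty,1)})}+\|\bar F\|_{\dot B^{-3/2}_{2,(\infty,1)}}+\|(G,H)\|_{L^2(0,T;H^{1/2})}+\|\bar G\|_{\dot H^{-1}}+\|\bar H\|_{\dot H^{-2}} .$$
For small $\eta$, the fixed point argument of \cite[Theorem 1.2]{ILM} gives a $T$-periodic solution $\Gamma_{\rm per}=(U,\cE,\cB)$ of \eqref{NSM} with, on $(0,T)$,
\begin{equation}\label{per}
\|U\|_{\tilde L^\infty\dot B^{1/2}_{2,(\infty,1)}\cap\tilde L^2\dot B^{3/2}_{2,(\infty,1)}}+\|(\cE,\cB)\|_{\tilde L^\infty H^{1/2}}\lesssim\eta .
\end{equation}
We use nothing else from that paper. Let $\cJ=\cE+U\wedge\cB$. We consider solutions $\Gamma_{\rm per}+\Gamma$, where $\Gamma=(v,e,b)$ has data $(v_0,e_0,b_0)$ with $\dv v_0=\dv b_0=0$. Set
$$\delta=\|v_0\|_{\dot B^{1/2}_{2,(\infty,2)}}+\|(e_0,b_0)\|_{H^{1/2}}$$
and, for $n\ge1$,
$$\mathcal N_n=\|v\|_n+\|v\|_{\tilde L^2(I_n;\dot B^{3/2}_{2,(\infty,1)})}+\|e\|_{L^\infty(I_n;H^{1/2})}+\|b\|_{L^\infty(I_n;\dot H^{1,\frac12})} .$$
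In this notation, \cite[Theorem 1.3]{ILM} gives $\mathcal N_n=O(n^{-(1-\eps)/2})$ for a fixed $\eps>0$ and $v_0\in\dot B^{1/2}_{2,(\infty,1)}$. Our first result concerns the same class of forces.

\begin{theorem}\label{T1}
There are $\eta_*,\delta_*,C_0,c_0>0$, depending only on $T$, with the following properties. If $\eta\le\eta_*$ and $\delta\le\delta_*$, there is a global solution $\Gamma_{\rm per}+\Gamma$, with $\Gamma$ unique in a small ball of $\mathcal X_{w^*}$, and
$$\mathcal N_n\lesssim\delta\,n^{-(1-C_0\eta)/2}.$$
Conversely, there are stationary forces with arbitrarily small $\eta>0$ for which some arbitrarily small perturbations satisfy $\|v\|_n\ge n^{-(1-c_0\eta)/2}$ for all large $n$.
\end{theorem}

When $\bar F$ is integrable the exponent can be found exactly. Since $\cJ\wedge\cB\in L^2(0,T;L^1)$, we can define the \emph{net force}
$$\beta=\frac1T\int_0^T\!\!\int_{\R^3}(F+\cJ\wedge\cB)\,dx\,dt .$$
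The Navier--Stokes equations linearized at the Landau solution of force $\beta$ have a steady homogeneous solution which is close, on the unit sphere, to a constant vector orthogonal to $\beta$. It is constructed in the Appendix. We denote its degree by $-\eps(\beta)$, and we prove that
\begin{equation}\label{epsbeta}
\eps(\beta)=\frac{7|\beta|^2}{3840\,\pi^2}+O(|\beta|^3).
\end{equation}

\begin{theorem}\label{T2}
Let $\eta\le\eta_*$ and $\delta\le\delta_*$, and assume that $\bar F\in L^1$.
\begin{enumerate}
\item[(i)] For every $\eps>\eps(\beta)$ we have $\mathcal N_n\le C\delta\,n^{-(1-\eps)/2}$.
\item[(ii)] There are arbitrarily small perturbations such that, for every $\eps<\eps(\beta)$, $\limsup_{n\to\infty}n^{(1-\eps)/2}\|v\|_n=\infty$.
\item[(iii)] Suppose moreover that
\begin{equation}\label{loc}
\log(2+|x|)\bar F\in L^1,\quad\langle x\rangle^{\frac14}(G,H)\in L^2(0,T;L^2),\quad\langle x\rangle^{\frac14}\Delta^{-1}(\nabla\wedge\bar G-\bar H)\in L^2 .
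\end{equation}
Then $\mathcal N_n\le C\delta\,n^{-(1-\eps(\beta))/2}$. There are arbitrarily small perturbations with $\|v\|_n\ge c\delta\,n^{-(1-\eps(\beta))/2}$ for all large $n$.
\end{enumerate}
Here $c,C>0$ may depend on the forces and, in (i), on $\eps$.
\end{theorem}

\begin{rem}
\begin{itemize}
\item No smallness is required in $L^1$ or in \eqref{loc}. Condition \eqref{loc} holds for smooth forces with compact support in $x$, because $\dv\bar H=0$ implies $\int\bar H=0$.
\item Under \eqref{loc}, the rate $t^{-1/2}$ holds if and only if $\beta=0$. Since $\beta=\int\bar F+O(\eta^2)$, it fails for all small nonzero multiples of a localized force with $\int\bar F\neq0$. This includes the Navier--Stokes case $G=H=0$.
\item The class of perturbations contains that of \cite{ILM} and also $\dot H^{1/2}\times H^{1/2}\times H^{1/2}$. The perturbations used for the lower bounds are smooth and belong to the class of \cite{ILM}.
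\item The lower bounds concern the velocity only. We do not decide whether the endpoint $\eps=\eps(\beta)$ holds for every integrable $\bar F$.
\end{itemize}
\end{rem}

\section{Time-periodic solutions at large scales}
A \emph{profile} is a divergence-free field $W$, homogeneous of degree $-1$, smooth away from $0$, invariant under the orthogonal maps fixing $\mathbf e_3$, and with $\|W\|_{C^1(S^2)}\lesssim\eta$. Then $\|W\|_{\dot B^{1/2}_{2,\infty}}\lesssim\eta$. Lemma \ref{mode} attaches to $W$ two real exponents $\mu,\mu'=O(\eta)$. We call $W$ \emph{admissible} if $\mu'\le0<\mu$, or if $W=0$, in which case $\mu=0$. The distance from $U$ to $W$ is measured by
$$D_k=2^{k/2}|U-W|_k,\qquad d_k=\tilde D_k\lesssim\eta .$$

We rotate the axes so that $\beta=|\beta|\mathbf e_3$. The Landau solution $W_\beta$ solves $-\Delta W+\dv(W\otimes W)+\nabla p=\beta\delta_0$ in $\mathcal D'(\R^3)$. In spherical coordinates it is given by \cite[Section 8.2]{Tsai}
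\begin{equation}\label{landau}
W_\beta=\frac2r\Big(\frac{1-l^2}{(1-l\cos\vartheta)^2}-1\Big)\mathbf e_r-\frac{2l\sin\vartheta}{r(1-l\cos\vartheta)}\mathbf e_\vartheta,\qquad|\beta|=16\pi l+O(l^3).
\end{equation}
By Lemma \ref{expansion} it is admissible for small $\beta$, and $\eps(\beta)$ is by definition its exponent $\mu$.

\begin{lemma}\label{far}
If $\bar F\in L^1$, then $|\beta|\lesssim\eta$, and for $W=W_\beta$ we have $d_k\to0$ as $k\to-\infty$. If \eqref{loc} holds, then $\sum_{k\le0}d_k<\infty$.
\end{lemma}

\begin{proof}
Let $\mathfrak f=\bar F+\overline{\cJ\wedge\cB}\in L^1$. Set $p_k=0$ for $k>0$, and for $k\le0$
\begin{equation}\label{pk}
p_k=2^{-\frac{3k}2}\|\Delta_k(\mathfrak f-\beta\delta_0)\|\lesssim\int|\mathfrak f(y)|\min(1,2^k|y|)\,dy .
\end{equation}
Then $p_k\to0$ as $k\to-\infty$. Hence $|\beta|\lesssim\sup_{k\le0}2^{-3k/2}\|\Delta_k\mathfrak f\|\lesssim\eta$. By \eqref{bony},
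\begin{equation}\label{prod0}
2^{-k/2}\|\Delta_k(y\otimes z)\|\lesssim\|y\|_{\dot B^{1/2}_{2,\infty}}\sum_j2^{-|j-k|}2^{j/2}\|\Delta_jz\| .
\end{equation}
For $k\le0$ the momentum equation therefore gives $\|\Delta_k\partial_tU\|_{L^2(0,T;L^2)}\lesssim\eta2^{k/2}$, so that $2^{k/2}|U-\bar U|_k\lesssim\eta2^k$. The mean satisfies
$$-\Delta(\bar U-W)=\PP(\mathfrak f-\beta\delta_0)-\PP\dv\overline{U\otimes(U-W)+(U-W)\otimes W}.$$
Using \eqref{prod0} for $k\le0$ and $D_k\lesssim\eta$ for $k>0$, we find
$$D_k\lesssim\eta\alpha_k+p_k+\eta\sum_j2^{-|j-k|}D_j .$$
Convolve with $2^{-|k|/2}$ and absorb the last term. This yields $d_k\lesssim\eta\tilde\alpha_k+\tilde p_k$, which proves the first claim.

By \eqref{pk}, the second claim follows if $\log(2+|x|)\mathfrak f\in L^1$. As $\cJ\in L^2L^2$, it suffices to bound $\|\rho\cB\|_{L^\infty L^2}$ uniformly in $R\ge1$, where $\rho=\min(\langle x\rangle,R)^{1/4}$.

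The fields $\mathsf e=\rho(\cE-\bar\cE)$ and $\mathsf b=\rho(\cB-\bar\cB)$ have zero mean and solve
$$\partial_t\mathsf e-\nabla\wedge\mathsf b+\mathsf e=\mathsf g,\qquad\partial_t\mathsf b+\nabla\wedge\mathsf e=\mathsf h .$$
Since $|\nabla\rho|\le1$ and $\|U\|_{L^2L^\infty}\lesssim\eta$,
$$\|(\mathsf g,\mathsf h)\|_{L^2L^2}\lesssim\|\rho(G,H)\|_{L^2L^2}+\eta+\eta\|\rho\cB\|_{L^\infty L^2}.$$
The Fourier coefficients of time frequency $\nu\in\frac{2\pi}T\mathbb Z\setminus\{0\}$ satisfy
$$(1+i\nu)\|\mathsf e_\nu\|^2-i\nu\|\mathsf b_\nu\|^2=\langle\mathsf g_\nu,\mathsf e_\nu\rangle+\langle\mathsf b_\nu,\mathsf h_\nu\rangle .$$
Taking real and imaginary parts gives $\|(\mathsf e,\mathsf b)\|_{L^2L^2}\lesssim\|(\mathsf g,\mathsf h)\|_{L^2L^2}$. The energy identity then gives the same bound in $L^\infty L^2$.

The mean is $\bar\cB=\Delta^{-1}(\nabla\wedge\bar G-\bar H)-\Delta^{-1}\nabla\wedge\overline{U\wedge\cB}$. Since $\rho(x)\le\rho(y)(1+|x-y|^{1/4}|y|^{-1/4})$, we have
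$$\rho\,|\Delta^{-1}\nabla\wedge(U\wedge\cB)|\lesssim|x|^{-2}*(|U|\rho|\cB|)+|x|^{-7/4}*(|x|^{-1/4}|U|\rho|\cB|).$$
Now $\dot B^{1/2}_{2,\infty}\subset L^{3,\infty}$, so the two functions in parentheses lie in $L^{6/5,2}$ and $L^{12/11,2}$. By the Young inequality in Lorentz spaces, the right side is $O(\eta\|\rho\cB\|)$ in $L^2$. Altogether $\|\rho\cB\|_{L^\infty L^2}\le C'+C\eta\|\rho\cB\|_{L^\infty L^2}$ with $C'$ independent of $R$, and the last term is absorbed.
\end{proof}

\section{Asymptotic stability}
The perturbation solves
\begin{equation}\label{pert}
\partial_tv-\Delta v=\PP f,\qquad\partial_te-\nabla\wedge b+e=-g,\qquad\partial_tb+\nabla\wedge e=0,
\end{equation}
where
$$g=v\wedge(\cB+b)+U\wedge b,\qquad L=(e+g)\wedge(\cB+b)+\cJ\wedge b,\qquad f=L-\dv(U\odot v+v\otimes v).$$
Given a profile $W$, let $\cL=-\Delta+\PP\dv(W\odot\cdot\,)$, $\cS(t)=e^{-t\cL}$ and $\vlin(t)=\cS(t)v_0$. The upper bounds are consequences of the following statement.

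\begin{proposition}\label{key}
Fix a large $\Lambda$, and then $\eta_*,\delta_*$ small. System \eqref{pert} has a solution, unique in a small ball of $\mathcal X_{w^*}$, and $\|\Gamma\|_{w^*}\lesssim\delta$. Let $W$ be an admissible profile, and define a weight by
$$w_{k-1}=2^\mu(1+\Lambda d_k)\,w_k\qquad(k\le0).$$
Then, with constants independent of $\Lambda$, we have $\|\Gamma\|_w\lesssim\delta$ and $\mathcal N_n\lesssim\delta/\varrho_n$. Moreover,
\begin{equation}\label{close}
w_k\varrho_n\|S_k(v-\vlin)\|_n\lesssim(\eta+\delta+\Lambda^{-1})\,\delta\qquad(k\le0).
\end{equation}
\end{proposition}

Indeed, the proposition gives
$$\mathcal N_n\lesssim\delta\,n^{-(1-\mu)/2}\exp\Big(\Lambda\sum_{k_n<j\le0}d_j\Big).$$
The choice $W=0$ proves the upper bound in Theorem \ref{T1}. The choice $W=W_\beta$ and Lemma \ref{far} prove Theorem \ref{T2}(i) and the upper bound in (iii).

\subsection{Preliminary results}
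Let $\phi(t)=\min(t^{-1/4},t^{-17/16})$ and $\phi_\lambda(t)=\lambda\phi(\lambda t)$. Convolutions in time are taken over $(0,t)$.

\begin{lemma}\label{conv}
Let $q_n=\varrho_n$ or $q_n=(1+n)^{3/4}$. If $\|h\|_{L^2(I_n)}\le1/q_n$ for all $n$, then for every $\lambda>0$
$$\|\phi_\lambda*h\|_{L^2(I_n)}+(1+\lambda)^{-1/2}\|\phi_\lambda*h\|_{L^\infty(I_n)}\lesssim q_n^{-1}\min(1,\lambda(1+n))^{3/4}.$$
\end{lemma}

\begin{proof}
Consider the part $s\ge t/2$ of $\int_0^t\phi_\lambda(t-s)h(s)\,ds$, or the whole integral if $n=0$. It involves only intervals $I_m$ with $q_m\gtrsim q_n$. By Young's inequality on unit intervals and the monotonicity of $\phi$, its norms in $L^2(I_n)$ and $L^\infty(I_n)$ are at most
$$Cq_n^{-1}\int_0^{n+1}\phi_\lambda\qquad\text{and}\qquad Cq_n^{-1}\Big(\|\phi_\lambda\|_{L^2(I_0)}+\int_0^n\phi_\lambda\Big).$$
These have the required size, since $\|\phi_\lambda\|_{L^2(I_0)}\lesssim\min(\lambda^{3/4},\lambda^{1/2})$. The remaining part is at most $\phi_\lambda(n/2)\sum_{m\le n}q_m^{-1}\lesssim(1+n)\phi_\lambda(n/2)/q_n$.
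\end{proof}

\begin{lemma}\label{lin}
For given sources $f,g$, the solution of \eqref{pert} satisfies
\begin{align}
\mathsf v_k&\lesssim2^{k/2}\|\Delta_kv_0\|+w_k2^{-k/2}[f]_k,\label{heat}\\
[e]^\infty_k+|b|_k+w_k\alpha_k[b]^\infty_k&\lesssim\|\Delta_k(e_0,b_0)\|+w_k[g]_k,\label{maxw}\\
\varrho_n\|(S_k-S_0)v\|_n&\lesssim\delta+\|f\|_{\mathcal Y}\qquad(k>0).\label{high}
\end{align}
\end{lemma}

\begin{proof}
The heat equation gives
$$2^{\frac{3k}2}\|\Delta_kv(t)\|\lesssim2^{\frac{3k}2}e^{-c4^kt}\|\Delta_kv_0\|+\phi_{4^k}*(2^{-k/2}\|\Delta_kf\|).$$
For the first term we use the upper bound in \eqref{wr} if $k\le0$, and the exponential decay if $k>0$. For the second we use Lemma \ref{conv}. The bound on $|v|_k$ for $k\le0$ also needs $\min(1,\tau_k)^{3/4}\lesssim2^kw_k\varrho_n$, which follows from \eqref{wr}. This proves \eqref{heat}.

In \eqref{high}, the Duhamel term is summed in $\ell^1$. For the free term, Schur's test gives $\|\sum_{j\ge0}c_j2^je^{-c4^jt}\|_{L^2(\R_+)}\lesssim\|c_j\|_{\ell^2}$, and half of each exponential is kept to absorb $\varrho_n$.

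For Maxwell's equations let $\lambda_\pm=\frac12(-1\pm\sqrt{1-4|\xi|^2})$ and $\mathsf m=\frac{e^{t\lambda_+}-e^{t\lambda_-}}{\lambda_+-\lambda_-}$. When $g=0$, the gradient part of $e$ decays like $e^{-t}$, while
$$\hat b=(\mathsf m+\partial_t\mathsf m)\hat b_0-i\mathsf m\,\xi\wedge\hat e_0,\qquad\widehat{\PP e}=\partial_t\mathsf m\,\widehat{\PP e_0}+i\mathsf m\,\xi\wedge\hat b_0 .$$
For $|\xi|\sim2^k$ we have $|\mathsf m|\lesssim\langle\xi\rangle^{-1}e^{-c\alpha_k^2t}$ and $|\partial_t\mathsf m|\lesssim\alpha_k^2e^{-c\alpha_k^2t}+e^{-ct}$. Hence, with $z_k=\|\Delta_k(e_0,b_0)\|$,
\begin{align*}
\alpha_k\|\Delta_kb(t)\|&\lesssim\alpha_ke^{-c\alpha_k^2t}z_k+\phi_{\alpha_k^2}*\|\Delta_kg\|,\\
\|\Delta_ke(t)\|&\lesssim(\alpha_ke^{-c\alpha_k^2t}+e^{-ct})z_k+(\phi_{\alpha_k^2}+\phi_1)*\|\Delta_kg\| .
\end{align*}
Lemma \ref{conv} and \eqref{wr} give \eqref{maxw} as before.
\end{proof}

The next lemma is proved in the Appendix. There $\Phi=|x|^{-\mu}\Psi(x/|x|)$, with a matrix $\Psi=I+O(\eta)$ given by Lemma \ref{mode}.

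\begin{lemma}\label{block}
Let $W$ be admissible, and let $h\in L^2$ be divergence free with spectrum in $\{|\xi|\sim2^j\}$. There is $a(t)\perp\mathbf e_3$, linear in $h$, such that
\begin{align*}
\|\cS(t)h-\Phi a(t)\|_\infty+2^{\mu j}|a(t)|&\lesssim2^{\frac{3j}2}\phi(4^jt)\|h\|,\\
\|S_k\cS(t)h\|_\infty&\lesssim2^{\frac{k-j}4}2^{\frac{3j}2}\phi(4^jt)\|h\|\qquad(k\le j).
\end{align*}
\end{lemma}

The homogeneity of $\Phi$ and $\mu=O(\eta)$ also give, for every vector $a$,
\begin{equation}\label{SPhi}
\|S_k\Phi a\|_\infty\lesssim2^{\mu k}|a|,\qquad(S_k\Phi a)(0)=2^{\mu k}\big(a+O(\eta|a|)\big).
\end{equation}

\subsection{Nonlinear estimates}
\begin{lemma}\label{nonlin}
Let $L_k=w_k2^{-k/2}[L]_k$. If $\|\Gamma\|_0\le1$, then
\begin{equation}\label{NL}
\|s_kw_k[g]_k\|_{\ell^2}+\sum_kL_k+\|f\|_{\mathcal Y}\lesssim(\eta+\|\Gamma\|_0)\|\Gamma\|_w .
\end{equation}
The corresponding multilinear bounds hold for distinct arguments. Moreover, for any field $Z$,
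\begin{equation}\label{Zv}
w_k\varrho_n2^{k/2}\|\Delta_k(Z\otimes v)\|_{L^2(I_n;L^2)}\lesssim\|\Gamma\|_w\sum_j2^{-|j-k|}2^{j/2}\|\Delta_jZ\|_{L^\infty(I_n;L^2)} .
\end{equation}
\end{lemma}

\begin{proof}
We apply \eqref{bony} on each $I_n$, with one factor in $L^2$ and the other in $L^\infty$ in time. Let $m_k=s_kw_k\alpha_k$. For $j\le k$ we have $s_k/s_j\le2^{(k-j)/2}$, $m_k/m_j\le2^{k-j}$ and $w_j/w_k\le2^{(k-j)/8}$.

\emph{The term $g$.} Let $B=\cB+b$ and $B_k=s_k|B|_k$. The three terms of \eqref{bony} give
$$s_kw_k[v\wedge B]_k\lesssim\|\Gamma\|_wB_k+\mathsf v_k\sum_{j\le k}2^{\frac32(j-k)}\frac{s_k}{s_j}B_j+\sum_{j\ge k}2^{\frac32(k-j)}\frac{w_k}{w_j}\mathsf v_jB_j\lesssim\|\Gamma\|_w\tilde B_k .$$
The same computation with no weights gives $\|\cJ\|_{L^2(0,T;H^{1/2})}\lesssim\eta$. By \eqref{per},
$$\|S_kU\|_n+2^{3k/2}\|\Delta_kU\|_{L^2(I_n;L^2)}\lesssim\eta\alpha_k .$$
So, with $b_k=m_k[b]_k^\infty$,
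$$s_kw_k[U\wedge b]_k\lesssim\eta b_k+\eta\sum_{j\le k}2^{\frac32(j-k)}\frac{m_k}{m_j}b_j+\eta\sum_{j\ge k}2^{\frac32(k-j)}\frac{w_k}{w_j}b_j\lesssim\eta\tilde b_k .$$
Both bounds are square summable.

\emph{The term $L$.} Let $y_k=s_k\|\Delta_ky\|$ and $z_k=m_k\|\Delta_kz\|$. Since $s_k^2\alpha_k=2^k$,
$$w_k2^{-k/2}\|\Delta_k(y\wedge z)\|\lesssim z_k\tilde y_k+y_k\tilde z_k+\sum_{j\ge k}2^{k-j}\frac{w_k}{w_j}y_jz_j .$$
We apply this to $(y,z)=(\cJ,b)$ and to $(y,z)=(B,e+g)$, with the time weight on $z$. Note that $m_k[e+g]_k\le s_k[e]_k^\infty+s_kw_k[g]_k$. The Cauchy--Schwarz inequality in $k$ gives the bound on $\sum L_k$.

\emph{The convection terms.} Let $Z_k=2^{k/2}\|\Delta_kZ\|_{L^\infty(I_n;L^2)}$. The left side of \eqref{Zv} is at most a constant times
\begin{equation}\label{three}
\|\Gamma\|_wZ_k+\mathsf v_k\sum_{j\le k}2^{j-k}Z_j+\sum_{j\ge k}2^{2(k-j)}\frac{w_k}{w_j}\mathsf v_jZ_j .
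\end{equation}
This proves \eqref{Zv}, and $Z=U$ bounds $\dv(U\odot v)$ in $\mathcal Y$. For $v\otimes v$, both paraproducts have the form of the second term of \eqref{three}, with $Z=v$. The result is then a product of two sequences in $\ell^{\infty,2}$, which lies in $\ell^{\infty,1}$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
\emph{Existence.} For $w=w^*$ and $k\le0$, Bernstein's inequality gives
\begin{equation}\label{geom}
w_k\varrho_n\|S_kv\|_n\lesssim\sum_{j\le k}2^{(j-k)/8}\mathsf v_j .
\end{equation}
By Lemmas \ref{lin} and \ref{nonlin}, the map sending $\Gamma$ to the solution of \eqref{pert} with sources $f(\Gamma)$, $g(\Gamma)$ is thus a contraction on a small ball of $\mathcal X_{w^*}$. Its fixed point satisfies $\|\Gamma\|_0\le\|\Gamma\|_{w^*}\lesssim\delta$.

Now let $w$ be any weight. Until finiteness is proved, all norms are restricted to $t\le n_0$, where they are finite because $w\le w^*$. Every estimate is causal and uniform in $n_0$. The same two lemmas give
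\begin{equation}\label{E}
\|\Gamma\|_w\le C\delta+C(\eta+\delta)\|\Gamma\|_w+\sup_{k\le0,\,n}w_k\varrho_n\|S_kv\|_n .
\end{equation}
Only the last term remains to be controlled.

\emph{Decomposition of $v$.} We have
$$\partial_tv+\cL v=\PP f_W,\qquad f_W=L-\dv\big((U-W)\odot v+v\otimes v\big).$$
On bounded time intervals, $f_W\in L^2(L^2+\dot H^{-1})$ and $v-S_0v_0\in L^2H^1$. Solutions are unique in this variational class. Hence $v=\sum_jv_j$, where
$$v_j(t)=\cS(t)\Delta_jv_0+\int_0^t\cS(t-s)\PP\Delta_jf_W(s)\,ds .$$
By Lemma \ref{block} there are $a_j(t)\perp\mathbf e_3$ with
\begin{equation}\label{vj}
\|v_j-\Phi a_j\|_n+2^{\mu j}\|a_j\|_{L^2(I_n)}\lesssim\sigma_j,\qquad\|S_kv_j\|_n\lesssim2^{\frac{k-j}4}\sigma_j\quad(k\le j).
\end{equation}
Here $\sigma_j=\sigma_j^0+\sigma_j^1+\sigma_j^2$ depends on $n$. The term $\sigma_j^0$ is the $L^2(I_n)$ norm of $2^{3j/2}\phi(4^jt)\|\Delta_jv_0\|$. The terms $\sigma_j^1$ and $\sigma_j^2$ are the $L^2(I_n)$ norms of $\phi_{4^j}*(2^{-j/2}\|\Delta_jh\|)$, for $h=\dv(v\otimes v)$ and for the rest of $f_W$ respectively.

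Let $\psi(\tau)=\min(\tau,1/\tau)^{1/4}$. We claim that for $j\le0$
\begin{equation}\label{siglow}
\sigma_j^0\lesssim\frac{\delta\,\psi(\tau_j)}{\sqrt{1+n}},\qquad\sigma_j^1\lesssim\frac{\delta^2\psi(\tau_j)}{\sqrt{1+n}},\qquad\sigma_j^2\lesssim\frac{\min(1,\tau_j)^{3/4}}{w_j\varrho_n}\big(d_j\|\Gamma\|_w+L_j\big),
\end{equation}
and that for $j>0$
\begin{equation}\label{sighigh}
\sigma_j^0\lesssim\delta/(1+n),\qquad\sigma_j^1+\sigma_j^2\lesssim(\eta+\delta)\|\Gamma\|_w/\varrho_n .
\end{equation}
The bounds on $\sigma_j^0$ follow from the definition of $\phi$. The bounds on $\sigma_j^2$, and on $\sigma_j^1$ for $j>0$, follow from Lemmas \ref{conv} and \ref{nonlin}.

For $\sigma_j^1$ with $j\le0$, the bound $\|\Gamma\|_{w^*}\lesssim\delta$ gives, for every $i$,
$$2^{i/2}\|\Delta_iv\|_{L^\infty(I_n;L^2)}\lesssim\delta\min\big(1,(\alpha_i^2(1+n))^{-7/16}\big)\le\delta\,(\alpha_i^2(1+n))^{-5/16}.$$
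Then \eqref{Zv}, with $Z=v$ and the weight $w^*$, yields
$$2^{j/2}\|\Delta_j(v\otimes v)\|_{L^2(I_n;L^2)}\lesssim\delta^22^{-j/2}(1+n)^{-3/4},$$
and Lemma \ref{conv} proves the claim. We also note that, for every weight,
\begin{equation}\label{psisum}
\sum_{j\le0}w_j\varrho_n\frac{\psi(\tau_j)}{\sqrt{1+n}}\lesssim\sum_{j\le0}\max(1,\tau_j^{-1/16})\psi(\tau_j)\lesssim1 .
\end{equation}

\emph{Conclusion.} By \eqref{vj} and \eqref{SPhi},
\begin{equation}\label{forward}
\|S_k(v-\vlin)\|_n\lesssim\sum_{j\le k}2^{\mu(k-j)}(\sigma_j^1+\sigma_j^2)+\sum_{j>k}2^{\frac{k-j}4}(\sigma_j^1+\sigma_j^2),
\end{equation}
and the same holds for $\vlin$ with $\sigma_j^0$ in place of $\sigma_j^1+\sigma_j^2$.

Take now the weight of the proposition. It is indeed a weight when $\Lambda\eta$ is small. For $j>k$ we have $2^{(k-j)/4}w_k/w_j\le2^{(k-j)/8}$. For $j\le k\le0$,
$$2^{\mu(k-j)}\frac{w_k}{w_j}=P_j:=\prod_{j<i\le k}(1+\Lambda d_i)^{-1}\le1 .$$
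Since $\Lambda d_jP_j=(1+\Lambda d_j)(P_j-P_{j-1})$, we get $\sum_{j\le k}d_jP_j\le2/\Lambda$. Therefore \eqref{NL} and \eqref{siglow}--\eqref{forward} give, for $k\le0$,
$$w_k\varrho_n\|S_k\vlin\|_n\lesssim\delta,\qquad w_k\varrho_n\|S_k(v-\vlin)\|_n\lesssim\delta^2+(\eta+\delta+\Lambda^{-1})\|\Gamma\|_w .$$
Inserting this in \eqref{E} gives $\|\Gamma\|_w\lesssim\delta$, and then \eqref{close}.

The norm $\|\Gamma\|_w$ controls $\varrho_n\mathcal N_n$, except for the $\ell^1$ summation of the high frequencies of $v$. For the Duhamel term this summation follows from \eqref{heat} and \eqref{NL}. For $e^{t\Delta}v_0$ it is immediate when $t\ge1$. \qed

\subsection{End of the proofs of Theorems \ref{T1} and \ref{T2}}
It remains to prove the lower bounds. Let $V$ be the field with
$$\hat V=c|\xi|^{-2}\big(\mathbf e_1-\xi_1\xi/|\xi|^2\big),$$
where $c>0$ is chosen so that $(e^\Delta V)(0)=\mathbf e_1$. It is divergence free and homogeneous of degree $-1$. We take the perturbation $(v_0,e_0,b_0)=(\delta'S_0V,0,0)$ with $\delta'>0$ small, so that $\delta\sim\delta'$.

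\emph{Step 1: the case $\beta=0$.} We have $|S_{k_n}e^{t\Delta}v_0(0)|\gtrsim\delta(1+n)^{-1/2}$ for $t\in I_n$. By \eqref{heat}, \eqref{NL} and \eqref{geom} with the weight $w^*$,
$$\|S_{k_n}(v-e^{t\Delta}v_0)\|_n\lesssim(\eta+\delta)\,\delta\,(1+n)^{-1/2}.$$
Thus $\|v\|_n\gtrsim\delta(1+n)^{-1/2}$. This proves (ii) and the lower bound in (iii) when $\beta=0$.

From now on $W$ is admissible and $\mu>0$. Lemma \ref{selfsim} shows that, for each fixed $m\le0$ and all large $t$,
\begin{equation}\label{linlow}
|S_m\vlin(t,0)|\ge\tfrac12\delta'\,2^{\mu m}\,t^{-(1-\mu)/2}.
\end{equation}

\emph{Step 2: the case $\sum_{j\le0}d_j<\infty$.} Choose $m\le0$ with $\Lambda\sum_{j\le m}d_j\le1$. For the weight of Proposition \ref{key} and large $n$,
$$\frac1{w_m\varrho_n}=\frac{2^{\mu(m-k_n)}}{\sqrt{1+n}}\prod_{k_n<j\le m}(1+\Lambda d_j)\le3\cdot2^{\mu m}(1+n)^{-(1-\mu)/2}.$$
If $\Lambda$ was chosen large enough and $\eta_*,\delta_*$ small enough, \eqref{close} and \eqref{linlow} give
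\begin{equation}\label{low}
\|v\|_n\gtrsim\|S_mv\|_n\gtrsim\delta\,2^{\mu m}n^{-(1-\mu)/2}\qquad\text{for large }n .
\end{equation}
With Lemma \ref{far}, this completes the proof of Theorem \ref{T2}(iii).

For Theorem \ref{T1}, take $W=lW_*$ as in Lemma \ref{expansion}, with $l>0$ small. Set
$$U=S_0W,\qquad F=-\Delta U+\PP\dv(U\otimes U),\qquad G=H=\cE=\cB=0 .$$
The force $F$ has bounded spectrum, so \eqref{prod0} gives $\eta\sim l$, and \eqref{per} holds. Moreover $d_j\lesssim l2^{j/2}$ for $j\le0$. Hence \eqref{low} holds with $\mu=l/10+O(l^2)\ge2c_0\eta$. This completes the proof of Theorem \ref{T1}.

\emph{Step 3: proof of Theorem \ref{T2}(ii) for $\beta\ne0$.} Here $W=W_\beta$, and we only know that $d_j\to0$. Suppose that
\begin{equation}\label{absurd}
\|v\|_n\le M(1+n)^{-(1-\eps)/2}\qquad(n\ge0)
\end{equation}
for some $M$ and some $\eps<\mu$. We may assume $\eps>0$. We first show that $\|\Gamma\|_w<\infty$ for the weight $w_k=\alpha_k^{-\eps}$, for which $\varrho_n\sim(1+n)^{(1-\eps)/2}$.

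Let $a_{\le k}=\sum_{j\le k}a_j$. By \eqref{vj},
$$\|S_kv-S_k\Phi a_{\le k}\|_n\lesssim\sum_{j\le k}\sigma_j+\sum_{j>k}2^{\frac{k-j}4}\sigma_j .$$
For $k=0$, this and the second part of \eqref{SPhi} bound $a_{\le0}$ in terms of $S_0v$. Writing $a_{\le k}=a_{\le0}-\sum_{k<j\le0}a_j$, we obtain for $k\le0$
$$\|S_kv\|_n\lesssim2^{\mu k}\|S_0v\|_n+\sum_{j\le k}\sigma_j+\sum_{k<j\le0}2^{\mu(k-j)}\sigma_j+2^{\mu k}\sum_{j>0}2^{-j/4}\sigma_j .$$
Multiply by $w_k\varrho_n$ and use \eqref{siglow}--\eqref{psisum}. With $\nu=\min(\eps,\mu-\eps)$, this gives
$$w_k\varrho_n\|S_kv\|_n\lesssim M+\delta+\Big(\eta+\delta+\sum_{j\le0}2^{-\nu|j-k|}d_j\Big)\|\Gamma\|_w .$$
The last sum tends to $0$ as $k\to-\infty$, so it is at most $\eta$ for $k\le m$, for some $m$. For $m<k\le0$, the left side is $O(w_mM)$ by \eqref{absurd}. Thus \eqref{E} gives $\|\Gamma\|_w<\infty$. In particular $L_j\to0$ as $j\to-\infty$, by \eqref{NL}.

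We now apply \eqref{forward} with $k=0$:
\begin{multline*}
(1+n)^{\frac{1-\mu}2}\|S_0(v-\vlin)\|_n\lesssim\delta^2\sum_{j\le0}\tau_j^{-\mu/2}\psi(\tau_j)+(1+n)^{-\frac{\mu-\eps}2}\|\Gamma\|_w\\
+\sum_{j\le0}\tau_j^{-\frac{\mu-\eps}2}\min(1,\tau_j)^{\frac34}\big(d_j\|\Gamma\|_w+L_j\big).
\end{multline*}
The first sum is bounded by an absolute constant. The last sum is a summable kernel centred at $j=k_n$, applied to a sequence that tends to $0$ at $-\infty$. The right side is therefore at most $C\delta^2+o(1)$ as $n\to\infty$. For small $\delta$, \eqref{linlow} with $m=0$ then gives $\|v\|_n\gtrsim\delta n^{-(1-\mu)/2}$ for large $n$. This contradicts \eqref{absurd}. \qed

\appendix
\section{Spectral properties of the linearized operator}
Let $\omega=x/|x|$, let $Q$ be the unit ball, and let $\langle\cdot\rangle$ denote the mean over $S^2$. Differentiating the Stokeslet $\frac1{8\pi|x|}(I+\omega\otimes\omega)$ shows that, on symmetric matrices $\Sigma$, the kernel of $-(-\Delta)^{-1}\PP\dv$ is
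$$N(x)\Sigma=\frac{3\,\omega\cdot\Sigma\omega-\operatorname{tr}\Sigma}{8\pi|x|^2}\,\omega .$$
For a profile $W$ we set $Kz=N*(W\odot z)$ and
$$\mathcal M_Wz=\int_{S^2}N(-\omega)(W\odot z)\,d\omega=\big\langle\big(W\cdot z-3(W\cdot\omega)(z\cdot\omega)\big)\,\omega\big\rangle .$$
These operators act on matrices column by column.

\begin{lemma}\label{mode}
If $W$ is small, there is a unique pair $(\Psi,A)$, with $\Psi\in C(S^2;\R^{3\times3})$, $A\in\R^{3\times3}$, $\|\Psi-I\|_\infty\le\frac12$ and $|A|\le\frac14$, such that
\begin{equation}\label{fix}
\begin{aligned}
\Psi(\omega)&=I+\int\big[N(\omega-y)-N(-y)\mathbf 1_{|y|>1}\big]\big(W(y)\odot\Psi(y/|y|)\big)\,|y|^{-A}\,dy,\\
A&=\mathcal M_W\Psi .
\end{aligned}
\end{equation}
We have $\|\Psi-I\|_\infty+|A|\lesssim\|W\|_{L^\infty(S^2)}$ and $A=\operatorname{diag}(\mu,\mu,\mu')$. The matrix $\Theta(x)=\Psi(\omega)|x|^{-A}$ satisfies
\begin{equation}\label{Theta}
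\Theta-K(\Theta\mathbf 1_Q)=I+\mathcal R\quad\text{on }Q,\qquad|\mathcal R(x)|\lesssim\eta|x|^{1/4}.
\end{equation}
\end{lemma}

\begin{proof}
The function
$$\big|N(\omega-y)-N(-y)\mathbf 1_{|y|>1}\big|\,|y|^{-1}\max(|y|,1/|y|)^{1/4}\,(1+|\log|y||)$$
is integrable in $y$, uniformly in $\omega$. So \eqref{fix} is a contraction, and the stated bound follows. By uniqueness, $A$ commutes with the orthogonal maps fixing $\mathbf e_3$, which gives its form.

Rescaling \eqref{fix}, we get
$$\Theta(x)=|x|^{-A}+\int\big[N(x-y)-N(-y)\mathbf 1_{|y|>|x|}\big](W\odot\Theta)(y)\,dy .$$
For $x\in Q$ we also have
$$\int_{|x|<|y|<1}N(-y)(W\odot\Theta)\,dy=\int_{|x|}^1Ar^{-A}\frac{dr}r=|x|^{-A}-I .$$
This gives \eqref{Theta} with $\mathcal R(x)=\int_{|y|>1}[N(x-y)-N(-y)](W\odot\Theta)\,dy$, which obeys the stated bound.
\end{proof}

The columns of $\mathcal R$ solve the homogeneous Stokes system in $Q$. By \eqref{Theta} and homogeneity, the columns of $\Theta$ are therefore steady solutions of the linearized equations. For $a\perp\mathbf e_3$ we have $\Theta a=\Phi a$.

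\begin{lemma}\label{expansion}
Let $\kappa=\beta/8\pi$. For $W=W_\beta$,
\begin{equation}\label{matrix}
A=\tfrac1{60}\big(7|\kappa|^2I-31\,\kappa\otimes\kappa\big)+O(|\kappa|^3).
\end{equation}
Thus $\mu=\frac7{60}|\kappa|^2+O(|\kappa|^3)$, which is \eqref{epsbeta}, and $\mu'=-\frac25|\kappa|^2+O(|\kappa|^3)$. For $W=lW_*$ with
$$W_*=|x|^{-1}\big((\omega_3^2-\tfrac12)\,\omega+\tfrac12\omega_3\mathbf e_3\big),$$
we have $\mu=\frac l{10}+O(l^2)$ and $\mu'=-\frac l5+O(l^2)$.
\end{lemma}

\begin{proof}
Fix $a\in\R^3$ and put $p=\kappa\cdot\omega$, $q=a\cdot\omega$, $s=a\cdot\kappa$. We use
$$\langle p\omega\rangle=\frac\kappa3,\qquad\langle q\omega\rangle=\frac a3,\qquad\langle p^2q\omega\rangle=\frac{|\kappa|^2a+2s\kappa}{15}.$$
Expanding \eqref{landau} gives $W_\beta=W_1+W_2+O(|\kappa|^3/|x|)$, where
$$|x|W_1=\kappa+p\omega,\qquad|x|W_2=\big(p^2-\tfrac12|\kappa|^2\big)\omega+\tfrac12p\kappa .$$
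Since $W_1$ is even, $\mathcal M_{W_1}$ vanishes on constants. Hence
$$Aa=\mathcal M_{W_2}a+\mathcal M_{W_1}\Psi_1a+O(|\kappa|^3|a|),$$
where $\Psi_1$ is the integral in \eqref{fix} with $(W,\Psi,A)$ replaced by $(W_1,I,0)$. The first term is
\begin{equation}\label{I}
\mathcal M_{W_2}a=\big\langle\big(-\tfrac72p^2q+|\kappa|^2q+\tfrac12ps\big)\omega\big\rangle=\tfrac1{10}|\kappa|^2a-\tfrac3{10}s\kappa .
\end{equation}

Since $\mathcal M_{W_1}a=0$, the extension of $\Psi_1a$ that is homogeneous of degree $0$ equals
$$\int\big[N(x-y)-N(-y)\mathbf 1_{|y|>1}\big](W_1\odot a)\,dy .$$
It is thus a bounded solution of the Stokes system with force $-a\cdot\nabla W_1$. The field $Z=|x|(-\frac34\kappa+\frac14p\omega)$ is divergence free and $-\Delta Z=W_1$. So another bounded solution is
$$z=-a\cdot\nabla Z=\tfrac34q\kappa-\tfrac14(s\omega+pa-pq\omega).$$
The difference of the two is bounded and biharmonic, hence constant, and is annihilated by $\mathcal M_{W_1}$. We have
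$$z\cdot\omega=\tfrac34pq-\tfrac14s,\qquad z\cdot\kappa=\tfrac34|\kappa|^2q-\tfrac12sp+\tfrac14p^2q .$$
Therefore
$$\mathcal M_{W_1}z=\big\langle(z\cdot\kappa-5p\,z\cdot\omega)\,\omega\big\rangle=\big\langle\big(\tfrac34|\kappa|^2q+\tfrac34sp-\tfrac72p^2q\big)\omega\big\rangle=\tfrac1{60}|\kappa|^2a-\tfrac{13}{60}s\kappa .$$
Adding \eqref{I} proves \eqref{matrix}.

Finally, $W_*$ is the field $W_2$ for $\kappa=\mathbf e_3$, and it is divergence free. For $W=lW_*$ we have $A=l\mathcal M_{W_*}I+O(l^2)$, so \eqref{I} gives the last claim.
\end{proof}

The next lemma replaces Agmon's inequality: the domain of $\cL$ embeds in $L^\infty$ modulo the singular solutions $\Phi a$.

\begin{lemma}\label{agmon}
Let $W\ne0$ be admissible, and let $z\in\dot H^1$ be divergence free with $\cL z\in L^2$. There is a unique $a\perp\mathbf e_3$ such that $z-\Phi a$ is bounded, and for every $r>0$
$$\|z-\Phi a\|_\infty+r^{-\mu}|a|\lesssim r^{-1/2}\|\nabla z\|+r^{1/2}\|\cL z\| .$$
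Moreover, $\gamma=z-Kz$ is continuous, and $a$ is the component of $\gamma(0)$ orthogonal to $\mathbf e_3$, up to an error $O(\eta(\|\nabla z\|+\|\cL z\|))$.
\end{lemma}

\begin{proof}
Uniqueness holds because $\mu>0$. By scaling we may take $r=1$ and $\|\nabla z\|+\|\cL z\|=1$. Hardy's inequality gives $\|\nabla Kz\|\lesssim\eta$, and $-\Delta\gamma=\cL z$. So $\|\gamma\|_{W^{1,6}}\lesssim1$. The function $(W\odot z)\mathbf 1_{Q^c}$ is $O(\eta)$ in $L^2\cap L^6$, hence $K(z\mathbf 1_{Q^c})$ is $O(\eta)$ in $W^{1,6}$. Thus
\begin{equation}\label{zeq}
z=K(z\mathbf 1_Q)+\gamma_1,\qquad\|\gamma_1\|_{L^\infty\cap C^{1/2}}\lesssim1,\qquad\|\gamma_1-\gamma\|_\infty\lesssim\eta .
\end{equation}
Since $W\in L^{3,\infty}$, the operator $K$ has norm $O(\eta)$ on $L^6$. So \eqref{zeq} has at most one solution in $L^6(Q)$.

We look for it in the form $\Theta a'+\zeta$, with $a'\in\R^3$ and $\sup_Q|x|^{-1/4}|\zeta|<\infty$. Put
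$$K_0\zeta(x)=\int_Q[N(x-y)-N(-y)](W\odot\zeta)\,dy,\qquad K_1\zeta=\int_QN(-y)(W\odot\zeta)\,dy .$$
Both operators have norm $O(\eta)$ for this weighted norm, because
$$\int_{\R^3}|N(x-y)-N(-y)|\,|y|^{-3/4}dy\lesssim|x|^{1/4},\qquad\int_Q|y|^{-11/4}dy<\infty .$$
By \eqref{Theta} it suffices to solve
$$a'-K_1\zeta=\gamma_1(0),\qquad\zeta-K_0\zeta+\mathcal Ra'=\gamma_1-\gamma_1(0).$$
This system is a small perturbation of the identity. Its solution satisfies $|\zeta|\lesssim|x|^{1/4}$ and $a'=\gamma(0)+O(\eta)$. Hence $z=\Theta a'+\zeta$ on $Q$.

Let $a$ be the component of $a'$ orthogonal to $\mathbf e_3$. As $\mu'\le0$, the function $z-\Phi a$ is $O(1)$ on $Q$. Outside $Q$, the function $\Phi a$ is $O(1)$, and so is $z$, by \eqref{zeq} and the bound $|z|\lesssim|x|^{-\mu}$ on $Q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{block}]
As in \cite{KP}, we define $\cL$ by its form on divergence-free fields. By Hardy's inequality, $\cL+\Delta$ has norm $O(\eta)$ from $\dot H^1$ to $\dot H^{-1}$. Thus, for $|\arg\lambda|\le3\pi/4$,
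$$|\lambda|\|z\|^2+\|\nabla z\|^2\lesssim|\langle(\lambda+\cL)z,z\rangle| .$$
It follows that $R_\lambda=(\lambda+\cL)^{-1}$ maps $\dot H^\nu$ to $\dot H^{\nu'}$ with norm $O(|\lambda|^{-1+(\nu'-\nu)/2})$, for $\nu\in\{-1,0\}$ and $\nu'\in\{0,1\}$. The identity $\lambda R_\lambda=I-R_\lambda\cL$ gives the same for $\nu=\nu'=1$. The Dunford integral, together with $\cL\cS(t)=\cS(t)\cL$, now yields
\begin{equation}\label{semi}
\|\nabla\cS(t)h\|+t^{1/2}\|\cL\cS(t)h\|\lesssim t^{(\nu-1)/2}\|h\|_{\dot H^\nu},\qquad\nu\in\{-1,0,1\}.
\end{equation}

By scaling we may take $j=0$ and $\|h\|=1$. The left side of \eqref{semi} is then $O(\min(1,1/t))$. We apply Lemma \ref{agmon} with $r=\sqrt t$, or Agmon's inequality with $a=0$ if $W=0$. This gives
$$\|\cS(t)h-\Phi a\|_\infty+t^{-\mu/2}|a|\lesssim t^{-1/4}\min(1,1/t).$$
Since $0\le\mu\le1/8$, the first estimate follows.

For $k\le0$, Bernstein's inequality gives $\|S_k\cS(t)h\|_\infty\lesssim2^{k/2}\min(1,1/t)$, which is enough for $t\le1$. For $t\ge1$, the previous display and \eqref{SPhi} also give the bound $t^{-19/16}$. The geometric mean of the two bounds is $2^{k/4}t^{-35/32}\le2^{k/4}\phi(t)$.
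\end{proof}

\begin{lemma}\label{selfsim}
If $W\ne0$ is admissible and $v_0=\delta'S_0V$, then \eqref{linlow} holds.
\end{lemma}

\begin{proof}
Since $V\in\dot H^1+L^2$, \eqref{semi} shows that $Z=\cS(1)V$ satisfies $\|\nabla Z\|+\|\cL Z\|\lesssim1$. The resolvent identity gives
$$\big\|\nabla\big(R_\lambda-(\lambda-\Delta)^{-1}\big)V\big\|\lesssim\eta\|\nabla(\lambda-\Delta)^{-1}V\|\lesssim\eta|\lambda|^{-3/4},$$
so $\|\nabla(Z-e^\Delta V)\|\lesssim\eta$. For $\gamma=Z-KZ$ we therefore have
$$\|\nabla(\gamma-e^\Delta V)\|\lesssim\eta,\qquad\|\Delta(\gamma-e^\Delta V)\|\lesssim1 .$$
Agmon's inequality gives $\gamma(0)=\mathbf e_1+O(\eta^{1/2})$. By Lemma \ref{agmon}, $Z=\Phi a+O(1)$ in $L^\infty$, with $a=\mathbf e_1+O(\eta^{1/2})$. Both $V$ and $W$ are homogeneous of degree $-1$, so
$$\cS(t)V=t^{-1/2}Z(\cdot/\sqrt t)=t^{-(1-\mu)/2}\Phi a+O(t^{-1/2})\quad\text{in }L^\infty .$$
By Lemma \ref{block}, $\|S_m\cS(t)(1-S_0)V\|_\infty\lesssim1/t$ for $t\ge1$ and $m\le0$. Finally, \eqref{SPhi} gives
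$$S_m\vlin(t,0)=\delta'2^{\mu m}t^{-(1-\mu)/2}\big(\mathbf e_1+O(\eta^{1/2})\big)+O(\delta't^{-1/2}).$$
Since $\mu>0$, the last term is negligible as $t\to\infty$.
\end{proof}

\end{document}
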